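\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tower}{\mathrm{Tower}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the longest words avoiding Zimin patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least length from which every word over $k$ letters encounters the $n$-th Zimin pattern. Carayol and G\"oller proved that $f(n,2)$ exceeds a tower of $n-3$ twos. We raise the height to $n-1$. This is optimal, since the recently computed value of $f(4,2)$ puts $f(n,2)$ below a tower of $n$ twos for all $n\geq4$. For all $n\geq 3$ and $k\geq 2$ we show that $f(n,k)$ is the $(n-3)$-fold exponential of a number between $2^kk!/24$ and $41\cdot 2^kk!$. We also show that the pigeonhole step from one Zimin pattern to the next is essentially tight: $f(n+1,k)=2^{f(n,k)^{1+o(1)}}$. All lower bounds come from a procedure that joins necklaces without creating repeated infixes and without using separators.
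\end{abstract}

\section{Introduction}

A pattern is a word whose letters are variables. A word \emph{matches} a pattern if it arises by replacing each variable with a non-empty word. It \emph{encounters} the pattern if one of its infixes matches it, and \emph{avoids} the pattern otherwise. Some patterns are unavoidable: over any finite alphabet, only finitely many words avoid them. Bean, Ehrenfeucht and McNulty \cite{BEM} and Zimin \cite{Zimin} characterized these. A pattern with $n$ variables is unavoidable exactly when it is encountered in the Zimin pattern $Z_n$, where
\[
Z_1=x_1\qquad\text{and}\qquad Z_{n+1}=Z_n\,x_{n+1}\,Z_n .
\]
The quantitative form of this theorem concerns the least integer $f(n,k)$ such that all words of that length over $k$ letters encounter $Z_n$.

Few values are known. One has $f(1,k)=1$, $f(2,k)=2k+1$ and $f(3,2)=29$ \cite{CR,RS}. In a recent computer-assisted proof, Gruznov \cite{Gruznov} obtained $f(4,2)=18615$.

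To describe the growth of $f$, put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Let $\Tower(0,k)=1$ and $\Tower(n+1,k)=k^{\Tower(n,k)}$. Cooper and Rorabaugh \cite{CR} proved $f(n,k)\leq\Tower(n-1,2k+1)$. To our knowledge, the best lower bound over two letters is the following one, obtained by encoding Stockmeyer's counters in binary.

\begin{theorem}[Carayol/G\"oller \cite{CG}]\label{T CG}
$f(n,2)>\Tower(n-3,2)$ for all $n\geq 4$.
\end{theorem}

\noindent
{\bf Our contributions.}
Our first result adds two levels to this tower and shows that a third cannot be added.

\begin{theorem}\label{T binary}
For all $n\geq 4$,
\[
\Tower(n-1,2)<f(n,2)<\Tower(n,2).
\]
\end{theorem}

The upper bound is a short consequence of Gruznov's value of $f(4,2)$. No other proof in this paper depends on a computer calculation.

Our second result determines the top of the tower up to an absolute constant factor, for all alphabets and all $n\geq3$ at once.

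\begin{theorem}\label{T all}
For all $n\geq 3$ and $k\geq 2$,
\[
\exp_{n-3}\!\left(\tfrac1{24}\,2^kk!\right)<f(n,k)\leq\exp_{n-3}\!\left(41\cdot 2^kk!\right).
\]
\end{theorem}

Even such bounds say little about how $f(n+1,k)$ depends on $f(n,k)$, since a constant at the top is magnified by every exponential below it. Our third result addresses this directly. Let $m(n,k)$ be the number of words over $k$ letters that match $Z_n$ and have no proper infix matching $Z_n$.

\begin{theorem}\label{T step}
Let $k\geq 2$. For all $n\geq 2$,
\begin{equation}\label{E m}
\frac{m(n,k)}{f(n,k)}<f(n+1,k)\leq (f(n,k)+1)\,m(n,k)+f(n,k),
\end{equation}
and for all $n\geq 3$,
\begin{equation}\label{E f}
2^{\left\lfloor f(n,k)/(4f(n-1,k)^4)\right\rfloor}<f(n+1,k)\leq (f(n,k)+2)\,k^{f(n,k)}.
\end{equation}
\end{theorem}

The upper bounds here are the pigeonhole bounds of Rytter and Shur \cite{RS} and of Cooper and Rorabaugh \cite{CR}. The lower bounds are new. They imply (Corollary~\ref{C polylog}) that, as $n+k\to\infty$ with $n\geq 3$,
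\[
f(n+1,k)=m(n,k)^{1+o(1)}=2^{f(n,k)^{1+o(1)}} .
\]

\noindent
{\bf Comparison with earlier work.}
Independently of Theorem~\ref{T CG}, Conlon, Fox and Sudakov \cite{CFS} proved $f(n,2)\geq\Tower(n-4,2)$. They also proved $f(3,k)=\Theta(2^kk!)$, which is the case $n=3$ of Theorem~\ref{T all}. For fixed $n\geq4$ and $k\to\infty$, their bounds locate the top of the tower in Theorem~\ref{T all} at $k^{k-o(k)}$, and so leave a factor $k^{o(k)}$ undetermined.

Both \cite{CG} and the stepping-up construction of \cite{CFS} list many distinct words of one level to form a word of the next. We follow this plan too. In those papers the listed words are kept apart by separators, which cost either new letters or levels of the tower. We use circular words instead, and splice them together along a longest common infix. Splicing circular words along a common infix is the classical cycle-joining method for de Bruijn sequences \cite{Golomb}, and the use of all necklaces of a given length is familiar from \cite{FM}. The point here is that a \emph{longest} common infix creates no new repetition of any length.

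\medskip\noindent
{\bf Organization of the paper.}
Section~\ref{S prelim} fixes notation and recalls the pigeonhole bounds. Section~\ref{S join} develops the joining procedure. Theorems~\ref{T binary}, \ref{T all} and \ref{T step} are proved in Sections~\ref{S binary}, \ref{S all} and \ref{S step}. Section~\ref{S conclusion} states what remains open.

\section{Preliminaries}\label{S prelim}

Words are over $[k]=\{1,\dots,k\}$ with $k\geq2$, except that we write binary words over $\{0,1\}$. Logarithms are to base $2$. An infix of $w$ is \emph{proper} if it differs from $w$. We write $w[i,j]$ for the infix from position $i$ to position $j$.

An \emph{$n$-instance} is a word that matches $Z_n$. The $1$-instances are the non-empty words. The $(n+1)$-instances are the words $zyz$ with $z$ an $n$-instance and $y$ non-empty. An $n$-instance is \emph{minimal} if none of its proper infixes is an $n$-instance, so $m(n,k)$ counts the minimal $n$-instances. Every $n$-instance has length at least $2^n-1$ and contains a minimal one. The function $f$ is non-decreasing in both arguments.

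The next lemma is essentially contained in \cite{CR,RS}.

\begin{lemma}\label{L basic}
Let $n\geq2$, $\ell=f(n,k)$ and $m=m(n,k)$.
\begin{enumerate}
\item Every minimal $n$-instance has the form $zyz$, with $z$ a minimal $(n-1)$-instance and $y$ non-empty. Its length is at most $\ell$.
\item $f(n+1,k)\leq(\ell+1)m+\ell\leq(\ell+2)k^\ell$.
\item $k\,f(n+1,k)\leq 2^{k\,f(n,k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $z=\alpha z'\beta$, where $z'$ is an $(n-1)$-instance and $\alpha\beta$ is non-empty. Then $z'\beta y\alpha z'$ is an $n$-instance and a proper infix of $zyz$, which is excluded. Deleting the last letter of a minimal $n$-instance leaves a word avoiding $Z_n$, which gives the length bound.

(2) A word of length $(\ell+1)m+\ell$ consists of $m+1$ blocks of length $\ell$ separated by single letters. Two of the blocks contain the same minimal $n$-instance, so the word encounters $Z_{n+1}$. No minimal $n$-instance is a prefix of another, so $m\leq k^\ell$.

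(3) Since $\ell\geq2k+1\geq5$, we have $k(\ell+2)\leq(\ell-1)(\ell+2)/2\leq2^\ell$. Multiply this by $k^\ell\leq2^{(k-1)\ell}$ and use (2).
\end{proof}

The words $\alpha\beta$ and $\beta\alpha$ are \emph{conjugate}. A \emph{necklace} is a conjugacy class of non-empty words, and we denote it by any of its representatives. It is \emph{primitive} if its words are not powers of shorter words. A primitive necklace of length $p$ consists of exactly $p$ words. We write $u^\omega$ for the infinite word $uuu\cdots$.

A \emph{family} is a finite non-empty list of non-empty words, called its members, each of which is read circularly. A word $y$ \emph{occurs} at a position of a member if we obtain $y$ by reading $|y|$ letters from there, going around the member as often as needed. The word $y$ is \emph{repeated} in the family if it occurs at two different positions, whether in one member or in two. Infixes of repeated words are repeated. Replacing a member by a conjugate does not change the set of repeated words.

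\begin{definition}
A family is \emph{$n$-simple} if no $n$-instance is repeated in it. A word $w$ is $n$-simple if the family with the single member $w$ is.
\end{definition}

In an $n$-simple family, every repeated word avoids $Z_n$ and so has length less than $f(n,k)$.

\section{Joining necklaces}\label{S join}

In Section~\ref{S merge} we turn an $n$-simple family into a single $n$-simple word of the same total length. In Section~\ref{S good} we apply this to many different families, which allows the construction to be iterated.

\subsection{Merging along a longest common infix}\label{S merge}

A partition of the positions of a word is \emph{non-crossing} if there are no positions $i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one class and $i_2,i_4$ in another.

\begin{definition}
A word $w$ is a \emph{nesting} of the family $(u_1,\dots,u_r)$ if its positions have a non-crossing partition $B_1,\dots,B_r$ such that the letters in $B_i$, read from left to right, form a conjugate of $u_i$.
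\end{definition}

A conjugate of a nesting is a nesting of the same family. The concatenation of nestings of two families is a nesting of their union.

\begin{lemma}\label{L join}
Every $n$-simple family has an $n$-simple nesting.
\end{lemma}

\begin{proof}
Let $\U$ be an $n$-simple family with at least two members. We replace two members by a concatenation of conjugates of them, in such a way that the family stays $n$-simple. Repeating this step proves the lemma.

Let $x$ be a longest word that occurs in two different members, say $u$ and $v$. It exists because the empty word qualifies and repeated words have bounded length. After passing to conjugates, $x$ is a prefix of both $u^\omega$ and $v^\omega$. Let $a$ and $c$ be the last letters of $u$ and $v$. Let $b$ and $d$ be the letters that follow the prefix $x$ in $u^\omega$ and $v^\omega$. By the choice of $x$, the words $ax$ and $xb$ occur in no member other than $u$, and the words $cx$ and $xd$ occur in no member other than $v$. Consequently,
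\begin{equation}\label{E fresh}
a\neq c,\quad\text{and neither $axd$ nor $cxb$ occurs in $\U$.}
\end{equation}

Let $\U'$ arise from $\U$ by replacing $u$ and $v$ with $uv$. We identify the positions of the two families, and write $\lambda(s)$ for the letter at position $s$. Let $\sigma$ and $\sigma'$ be the circular successor maps of $\U$ and $\U'$. They differ only at the last positions $s_u$ of $u$ and $s_v$ of $v$, where $\sigma'(s_u)=\sigma(s_v)$ and $\sigma'(s_v)=\sigma(s_u)$. Let $R_t(s)$ and $R'_t(s)$ be the words of length $t$ read from $s$ in $\U$ and in $\U'$.

\medskip\noindent
{\bf Claim 1.} If $t\leq|x|+1$, then $R'_t(s)=R_t(s)$ for all $s$.

We use induction on $t$, the case $t=0$ being trivial. For $t\geq1$,
\[
R'_t(s)=\lambda(s)R'_{t-1}(\sigma'(s))=\lambda(s)R_{t-1}(\sigma'(s))=\lambda(s)R_{t-1}(\sigma(s))=R_t(s).
\]
The third equality holds because $t-1\leq|x|$ and $x$ occurs in $\U$ at both $\sigma(s_u)$ and $\sigma(s_v)$.

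\medskip\noindent
{\bf Claim 2.} In $\U'$, the word $axd$ occurs at $s_u$ and nowhere else, and $cxb$ occurs at $s_v$ and nowhere else.

By Claim 1, $R'_{|x|+2}(s)=\lambda(s)R_{|x|+1}(\sigma'(s))$. This word is $axd$ for $s=s_u$, is $cxb$ for $s=s_v$, and is $R_{|x|+2}(s)$ for every other $s$. Now apply \eqref{E fresh}.

\medskip\noindent
{\bf Claim 3.} If $R'_t(s)$ has neither $axd$ nor $cxb$ as an infix, then $R'_t(s)=R_t(s)$.

For $t\leq|x|+1$ this is Claim 1. For larger $t$, Claim 2 shows that $s\notin\{s_u,s_v\}$. By induction on $t$ we get $R'_t(s)=\lambda(s)R'_{t-1}(\sigma(s))=\lambda(s)R_{t-1}(\sigma(s))=R_t(s)$.

\medskip
Let $y$ be repeated in $\U'$. By Claim 2 it contains neither $axd$ nor $cxb$. By Claim 3 it occurs at the same positions in $\U$, so it is repeated in $\U$. Hence $\U'$ is $n$-simple.
\end{proof}

For example, the family $(010,011)$ is $2$-simple and $01$ is a longest word occurring in both members. Merging gives the $2$-simple word $010011$.

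Different families can have a common nesting, but the loss is limited.

\begin{lemma}\label{L count}
A word of length $rp$ is a nesting of at most $\binom{rp}{r}$ sets of $r$ necklaces of length $p$.
\end{lemma}

\begin{proof}
It suffices to show that a non-crossing partition into $r$ classes of size $p$ is determined by the set of the first positions of its classes. Scan the positions from left to right. A position that is not first in its class belongs to the most recently opened class that has not yet received $p$ positions. Indeed, otherwise its class would cross that one.
\end{proof}

\subsection{Stepping up}\label{S good}

\begin{definition}
A necklace $u$ is \emph{$n$-good} if it is primitive and every $n$-instance that is an infix of $u^\omega$ has length at least $|u|$. We write $N(n,p)$ for the number of $n$-good necklaces of length $p$ over $[k]$.
\end{definition}

\begin{lemma}\label{L good}
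\leavevmode
\begin{enumerate}
\item Distinct $n$-good necklaces of a common length form an $n$-simple family.
\item An $n$-simple word avoids $Z_{n+1}$, and its necklace is $(n+1)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be the common length. An $n$-instance occurring in a member has length at least $p$, and its prefix of length $p$ is a conjugate of that member. This prefix determines the member and, by primitivity, the position.

(2) Let $w$ be $n$-simple. Since $Z_n$ is unavoidable, some $n$-instance is an infix of $w^\omega$. It would be repeated if $w$ were a power of a shorter word, so $w$ is primitive. Now let $zyz$ be an infix of $w^\omega$, with $z$ an $n$-instance. The two copies of $z$ start at the same position modulo $|w|$, so $|zy|\geq|w|$. Thus every $(n+1)$-instance in $w^\omega$ is longer than $w$.
\end{proof}

\begin{proposition}\label{P step}
Let $n,p\geq1$.
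\begin{enumerate}
\item $f(n+1,k)>p\,N(n,p)$.
\item If $r\geq1$ is an integer and $N(n,p)\geq2rp$, then $N(n+1,rp)\geq2^r$.
\item If $x\geq\max(10,p)$ is an integer and $N(n,p)\geq4xp$, then $f(n+1+j,k)>\exp_j(x)$ for all $j\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $N(n,p)>0$. Apply Lemma~\ref{L join} to the family of all $n$-good necklaces of length $p$. By Lemma~\ref{L good}, the result is a word of length $pN(n,p)$ that avoids $Z_{n+1}$.

(2) Put $M=N(n,p)$. By Lemmas~\ref{L join} and \ref{L good}, each set of $r$ distinct $n$-good necklaces of length $p$ has a nesting whose necklace is $(n+1)$-good. Applying Lemma~\ref{L count} to one representative of each such necklace gives
\[
N(n+1,rp)\geq\binom Mr\Big/\binom{rp}r=\prod_{i=0}^{r-1}\frac{M-i}{rp-i}\geq2^r.
\]

(3) We use induction on $j$, for all $n,p,x$ simultaneously. The case $j=0$ follows from (1). Put $p'=2xp$ and $x'=2^x$. By (2) with $r=2x$ we have $N(n+1,p')\geq2^{2x}$. Since $x\geq10$, we have $4p'\leq8x^2\leq x'$. Hence $x'\geq\max(10,p')$ and $N(n+1,p')\geq4x'p'$. The induction hypothesis now gives $f(n+2+j,k)>\exp_j(x')=\exp_{j+1}(x)$.
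\end{proof}

\section{The binary alphabet}\label{S binary}

In this section $k=2$. By Proposition~\ref{P step}, we only need enough good necklaces at one level. A first moment estimate, of the kind used in \cite{CR}, supplies them.

\begin{lemma}\label{L seed}
$N(4,32)\geq2^{25}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L basic}(1), a minimal $4$-instance has the form $zyz$ with $z=xy'x$ and $x=ay''a$, where $a$ is a letter and $y,y',y''$ are non-empty. Put $i=|x|\geq3$ and $j=|z|\geq2i+1$. Once $i$, $j$ and the total length are fixed, the second copies of $a$, $x$ and $z$ occupy $1+i+j$ distinct positions whose letters are determined by earlier ones. So a uniformly random word of any given length is a minimal $4$-instance with probability at most
\[
\sum_{i\geq3}\ \sum_{j\geq2i+1}2^{-1-i-j}=\sum_{i\geq3}2^{-1-3i}=\frac1{896}.
\]

Choose $u\in\{0,1\}^{32}$ uniformly at random. If $u^\omega$ contains a $4$-instance shorter than $32$, it contains a minimal one that starts at one of the first $32$ positions and has one of the $17$ lengths $15,\dots,31$. The infix of $u^\omega$ with a given start and a given such length is uniformly distributed. Moreover, $u$ fails to be primitive with probability $2^{-16}$. Hence the necklace of $u$ is $4$-good with probability at least
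\[
1-\frac{32\cdot17}{896}-2^{-16}=\frac{11}{28}-2^{-16}>\frac14 .
\]
This gives at least $2^{30}$ words, and so at least $2^{25}$ necklaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T binary}]
We show that, for all $n\geq4$,
\begin{equation}\label{E binary}
\exp_{n-4}(18)<f(n,2)<\exp_{n-4}(37230).
\end{equation}
This suffices, because $\Tower(n-1,2)=\exp_{n-4}(16)$ and $\Tower(n,2)=\exp_{n-4}(65536)$.

For $n\geq5$, the lower bound follows from Lemma~\ref{L seed} and Proposition~\ref{P step}(3) with $p=32$ and $x=2^{18}$, for which $4xp=2^{25}$. For $n=4$, consider $0^{14}1^{14}$. Any infix with two occurrences in this word is a power of one letter. A $3$-instance has length at least $7$, so none occurs twice with a gap in between. The word therefore avoids $Z_4$.

For the upper bound, \cite[Theorem 1.1]{Gruznov} states that $f(4,2)=18615$. Lemma~\ref{L basic}(3) then gives $2f(n,2)\leq\exp_{n-4}(37230)$ by induction on $n$.
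\end{proof}

\section{Arbitrary alphabets}\label{S all}

In this section we prove Theorem~\ref{T all}. Throughout, $X=2^kk!$. Both bounds rest on showing that about $2^{\Theta(X)}$ words avoid $Z_3$. A \emph{run} is a maximal block of equal letters.

\subsection{A lower bound from Eulerian circuits}

As in the treatment of $f(3,k)$ in \cite{CFS}, we use permutations in which some letters are doubled. We need many such words rather than one, and we obtain them from de Bruijn's doubling theorem \cite{deBruijn}. It concerns a directed multigraph with $\nu$ vertices in which all in- and out-degrees equal $2$, and states that its line digraph has exactly $2^{\nu-1}$ times as many Eulerian circuits as the graph itself. Circuits are counted up to cyclic shift.

Let $D_j$ have vertex set $\Z/k\Z\times\{1,2\}^j$. For each $i\in\Z/k\Z$ and each $y=y_1\cdots y_{j+1}\in\{1,2\}^{j+1}$, it has an edge $(i,y)$ from $(i,y_1\cdots y_j)$ to $(i+1,y_2\cdots y_{j+1})$. These are the astute graphs of \cite{ABFY}, where their circuits are also counted. The graph $D_0$ is a directed $k$-cycle with doubled edges, and has $2^{k-1}$ Eulerian circuits. The graph $D_{j+1}$ is the line digraph of $D_j$. So the number of Eulerian circuits of $D_{k-2}$ is
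\[
K=2^{k-1}\prod_{j=0}^{k-3}2^{k2^j-1}=2^{k2^{k-2}-k+1}.
\]

\begin{lemma}\label{L euler}
Let $k\geq4$ and $L=3X/4$. Then $f(3,k)>L$ and $N(3,L)\geq2^{X/12}$.
\end{lemma}

\begin{proof}
Take an ordering $a_0,\dots,a_{k-1}$ of $[k]$ with $a_0=1$, with indices read modulo $k$, and take an Eulerian circuit of $D_{k-2}$. Replace each edge $(i,y)$ of the circuit by the word $a_i^{y_1}$. This gives a necklace of length $p=3k2^{k-2}$ whose runs correspond to the edges. The $k-1$ runs starting with that of the edge $(i,y)$ spell
\[
a_i^{y_1}a_{i+1}^{y_2}\cdots a_{i+k-2}^{y_{k-1}}.
\]
Hence the necklace determines both the ordering and the circuit.

There are $r=(k-1)!$ orderings. Choosing one circuit for each of them gives $K^r$ different sets of $r$ necklaces, each set having total length $rp=L$.

Each of these sets is $2$-simple. Indeed, a $2$-instance contains the same letter at two non-adjacent positions. Runs have length at most $2$, so these positions lie in different runs. A $2$-instance that occurs in a member therefore has an infix
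\[
a_{i-1}\,a_i^{y_1}\cdots a_{i+k-2}^{y_{k-1}}\,a_{i-1}.
\]
This infix determines the ordering and the edge $(i,y)$. As the circuit uses each edge once, the infix is not repeated, and neither is the $2$-instance.

By Lemmas~\ref{L join} and \ref{L good}(2), each set has a nesting that avoids $Z_3$ and whose necklace is $3$-good. Thus $f(3,k)>L$. By Lemma~\ref{L count},
\[
N(3,L)\geq K^r\Big/\binom{rp}{r}\geq\left(\frac K{ep}\right)^r.
\]
Since $\log(3e)<7/2$ and $k\geq4$, we have
\[
\log\frac K{ep}\geq k2^{k-2}-2k-\log k-\frac12\geq\frac{k2^k}{12}.
\]
The lemma follows, as $rk2^k=X$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T all}]
Let $k\geq4$. The case $n=3$ is part of Lemma~\ref{L euler}. The number $X$ is a multiple of $24$ and is at least $384$, so $x=2^{X/24}$ is an integer with $x\geq3X=4L$. Therefore $N(3,L)\geq x^2\geq4xL$. For $n\geq4$, Proposition~\ref{P step}(3) gives $f(n,k)>\exp_{n-4}(x)=\exp_{n-3}(X/24)$.

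For $k\in\{2,3\}$ we have $X/24\leq2$. Here $f(3,k)\geq7$, and for $n\geq4$ the lower bound of Theorem~\ref{T binary} gives $f(n,k)\geq f(n,2)>\exp_{n-3}(4)$.
\end{proof}

\subsection{An upper bound by encoding}

Words avoiding $Z_3$ have length $O(X)$ by \cite{CFS}, so there are at most $k^{O(X)}$ of them. We replace the base $k$ by a constant, using a variant of move-to-front coding \cite{BSTW}.

A word avoids $Z_2$ exactly when each of its letters forms a single run, of length at most $2$. As observed in \cite{RS}, it follows that the minimal $2$-instances are the words $aaa$ and the words $ab_1^{j_1}\cdots b_t^{j_t}a$, where $t\geq1$, the letters $a,b_1,\dots,b_t$ are distinct, and $j_1,\dots,j_t\in\{1,2\}$. Call the number of letters of $[k]$ missing from a word its \emph{defect}. For $0\leq d<k$, the number of minimal $2$-instances of defect $d$ is
\begin{equation}\label{E defect}
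\frac{k!}{d!}\,2^{k-d-1}=\frac{X}{2^{d+1}d!}.
\end{equation}

\begin{lemma}\label{L code}
We have $f(3,k)\leq39X$, and at most $k!\,2^{39X}$ words over $[k]$ avoid $Z_3$.
\end{lemma}

\begin{proof}
Let $w=w_1w_2\cdots$ avoid $Z_3$. For each position $j$ we define a number $c_j$.
\begin{itemize}
\item If $w_j$ has no earlier occurrence, then $c_j=0$.
\item If $w_j=w_{j-1}$, then $c_j=1$.
\item Otherwise $c_j$ is $2$ plus the defect of $w[i,j]$, where $i$ is the last earlier position carrying $w_j$.
\end{itemize}
Given $w[1,j-1]$, different choices of a previously seen letter $w_j$ give different values of $c_j$. So $w$ is determined by the order in which its letters first appear, together with the binary word $C=1^{c_1}0\,1^{c_2}0\cdots$. Since $|w|\leq|C|$, it suffices to prove $|C|<39X$.

Consider the occurrences of minimal $2$-instances in $w$. None lies inside another, so their starts and their ends are in the same order. Assign each position $j$ to the last such occurrence that ends at or before $j$, if there is one. The unassigned positions form a prefix that avoids $Z_2$. They contribute at most $4k$ to $|C|$.

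Fix an occurrence $w[s,t]$ of a minimal $2$-instance of defect $d$, and let $t,t+1,\dots,t'$ be the positions assigned to it. The word $w[s+1,t']$ avoids $Z_2$, and $w[s+1,t]$ already contains all letters of $w[s,t]$. So $w[t+1,t']$ consists of at most one further copy of $w_t$ and at most two copies of each of the $d$ missing letters. Hence at most $2d+2$ positions are assigned to $w[s,t]$.

Let $j$ be one of them with $c_j\geq2$, and let $i$ be as in the definition of $c_j$. Then $w[i,j]$ is a $2$-instance and contains an occurrence of a minimal one. That occurrence ends at or before $t$, so it starts at or before $s$. Thus $w[i,j]$ contains $w[s,t]$, and $c_j\leq d+2$. In total, the positions assigned to $w[s,t]$ contribute at most $(2d+2)(d+3)$ to $|C|$.

Each minimal $2$-instance $v$ has at most four occurrences in $w$. Indeed, as $w$ avoids $Z_3$, any two of them start at distance at most $|v|$. This allows four occurrences if $v=aaa$. For every other $v$, distinct occurrences start at distance at least $|v|-1$, which allows only two. With \eqref{E defect} and $4k\leq X$ we obtain
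\[
|C|\leq4k+4X\sum_{d\geq0}\frac{(d+1)(d+3)}{2^d\,d!}=4k+23\sqrt e\,X<39X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T all}]
The case $n=3$ is part of Lemma~\ref{L code}. A minimal $3$-instance is a word avoiding $Z_3$ followed by one letter, so $m(3,k)\leq k\cdot k!\,2^{39X}\leq X2^{39X}$. By Lemma~\ref{L basic}(2), $f(4,k)\leq40X^22^{39X}$. As $k\leq X/4$ and $X\geq8$, this gives
\[
k\,f(4,k)\leq10X^32^{39X}\leq2^{41X}.
\]
Lemma~\ref{L basic}(3) now yields $k\,f(n,k)\leq\exp_{n-3}(41X)$ for all $n\geq4$.
\end{proof}

\section{From one Zimin pattern to the next}\label{S step}

So far we have started from good necklaces that we constructed ourselves. To compare $f(n+1,k)$ with the unknown quantities $m(n,k)$ and $f(n,k)$, we show that every minimal instance closes up into a good necklace.

\begin{lemma}\label{L close}
For all $n\geq2$ there is a $p<f(n,k)$ such that $p\,N(n,p)\geq m(n,k)/f(n,k)$.
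\end{lemma}

\begin{proof}
Let $v=zyz$ be a minimal $n$-instance, written as in Lemma~\ref{L basic}(1). Put $u=zy$ and $h=|u|$. Then $v$ is a prefix of $u^\omega$. We number the positions of $u^\omega$ from $0$.

\medskip\noindent
{\bf Claim.} Every $n$-instance in $u^\omega$ has length at least $h$.

Suppose not. Then $u^\omega$ contains a minimal $n$-instance $z'y'z'$ of length less than $h$, where $z'$ is a minimal $(n-1)$-instance. Any occurrence of $z'$ that starts before position $h$ lies within the prefix $v$. Otherwise it would properly contain the copy of $z$ at position $h$, contradicting the minimality of $z'$.

By periodicity, we may assume that the two copies of $z'$ start at $s$ and $s+d$, where $0\leq s<h$ and $|z'|<d<h-|z'|$. If $s+d<h$, both copies lie in $v$. If $s+d\geq h$, then $z'$ also occurs at $s+d-h$. In that case the copies at $s+d-h$ and $s$ both lie in $v$, and they start at distance $h-d>|z'|$. They span an $n$-instance of length $h-d+|z'|<h$. In either case $v$ contains an $n$-instance shorter than $h$, which contradicts the minimality of $v$. This proves the claim.

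\medskip
Let $\rho$ be the shortest word of which $u$ is a power. By the claim, the necklace of $\rho$ is $n$-good, and $|\rho|<|v|\leq f(n,k)$. The word $\rho$ determines $v$, since $v$ is the only minimal $n$-instance that is a prefix of $\rho^\omega$. Therefore
\[
m(n,k)\leq\sum_{p<f(n,k)}p\,N(n,p),
\]
and we take $p$ to give the largest term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T step}]
The upper bounds are Lemma~\ref{L basic}(2). The lower bound in \eqref{E m} follows from Lemma~\ref{L close} and Proposition~\ref{P step}(1).

For the lower bound in \eqref{E f}, let $n\geq3$ and put $F=f(n,k)$, $\ell=f(n-1,k)$ and $m=m(n-1,k)$. Since $\ell\geq5$ and $m\geq2$, Lemma~\ref{L basic}(2) gives $F\leq(\ell+1)m+\ell\leq2\ell m$. By Lemma~\ref{L close} there is a $p<\ell$ with $pN(n-1,p)\geq m/\ell\geq F/(2\ell^2)$. Hence
\[
\frac{N(n-1,p)}{2p}\geq\frac{F}{4\ell^2p^2}\geq\frac F{4\ell^4}.
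\]
Put $r=\lfloor F/(4\ell^4)\rfloor$. If $r=0$, the bound is trivial. Otherwise Proposition~\ref{P step}(2) gives $N(n,rp)\geq2^r$, and Proposition~\ref{P step}(1) gives $f(n+1,k)>2^r$.
\end{proof}

The loss $4f(n-1,k)^4$ in \eqref{E f} is only polylogarithmic in $f(n,k)$, as we now verify.

\begin{corollary}\label{C polylog}
For all but finitely many pairs $(n,k)$ with $n\geq3$ and $k\geq2$,
\[
\frac{f(n,k)}{(\log f(n,k))^5}\leq\log f(n+1,k)\leq2f(n,k)\log k .
\]
In particular, $f(n+1,k)=2^{f(n,k)^{1+o(1)}}$ and $f(n+1,k)=m(n,k)^{1+o(1)}$ as $n+k\to\infty$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{E f}. For the lower bound, write $a_n=f(n,k)$ and call $n\geq3$ \emph{steep} if $a_n\geq a_{n-1}^{50}$.

Let $n$ be steep, and put $\mu=\log a_{n+1}$. Then $a_n\geq5^{50}$, and \eqref{E f} gives
\[
\mu\geq\left\lfloor a_n^{0.92}/4\right\rfloor\geq a_n^{0.9}\geq50\log a_n .
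\]
So $n+1$ is steep as well. Moreover $4a_n^4\leq4\mu^{40/9}\leq\mu^5/2$, and a second use of \eqref{E f} gives
\[
\log a_{n+2}\geq\left\lfloor2a_{n+1}/\mu^5\right\rfloor\geq a_{n+1}/\mu^5 .
\]
Thus the lower bound holds at every index larger than a steep one.

For each $k$ some index is steep. Otherwise $\log a_n\leq50^{n-2}\log a_2$ for all $n\geq2$, contradicting Theorem~\ref{T all}. So each $k$ contributes only finitely many exceptions. For large $k$ there are none. Indeed, $a_2=2k+1$ and $a_3>2^kk!/24$, so the index $3$ is steep. At $n=3$ itself, Theorem~\ref{T all} gives $\log a_4>a_3/(24\cdot41)$, which suffices for large $k$.

The first asymptotic formula follows because $k\leq f(n,k)$. It implies $f(n,k)=f(n+1,k)^{o(1)}$, and the second formula then follows from \eqref{E m}.
\end{proof}

\section{Conclusion}\label{S conclusion}

The height of the tower for binary words is now settled. For every alphabet, the top of the tower is known within an absolute constant factor, and $\log f(n+1,k)$ equals $f(n,k)$ up to a polylogarithmic factor.

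We have not determined whether this last factor is needed. Theorem~\ref{T all} shows that $\log f(4,k)=\Theta(f(3,k))$ as $k\to\infty$, but we do not know whether $\log f(n+1,k)=\Theta(f(n,k))$ for fixed $k$ as $n\to\infty$. The constants at the top, in \eqref{E binary} and in Theorem~\ref{T all}, have not been optimized. Finally, our words are produced by a greedy procedure. It would be of interest to reach the optimal height with words that have a description as direct as that of the counters in \cite{CG}.

\begin{thebibliography}{99}

\bibitem{ABFY}
N.~\'Alvarez, V.~Becher, P.~A. Ferrari and S.~A. Yuhjtman.
Perfect necklaces.
\emph{Adv. Appl. Math.} 80 (2016), 48--61.

\bibitem{BEM}
D.~R. Bean, A.~Ehrenfeucht and G.~F. McNulty.
Avoidable patterns in strings of symbols.
\emph{Pacific J. Math.} 85 (1979), 261--294.

\bibitem{BSTW}
J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan and V.~K. Wei.
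A locally adaptive data compression scheme.
\emph{Comm. ACM} 29 (1986), 320--330.

\bibitem{deBruijn}
N.~G. de Bruijn.
A combinatorial problem.
\emph{Proc. Kon. Ned. Akad. Wetensch.} 49 (1946), 758--764.

\bibitem{CG}
A.~Carayol and S.~G\"oller.
On long words avoiding Zimin patterns.
arXiv:1902.05540, 2019. Conference version in \emph{STACS 2017}, LIPIcs 66, 19:1--19:13.

\bibitem{CFS}
D.~Conlon, J.~Fox and B.~Sudakov.
Tower-type bounds for unavoidable patterns in words.
\emph{Trans. Amer. Math. Soc.} 372 (2019), 6213--6229.

\bibitem{CR}
J.~Cooper and D.~Rorabaugh.
Bounds on Zimin word avoidance.
arXiv:1409.3080, 2014.

\bibitem{FM}
H.~Fredricksen and J.~Maiorana.
Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences.
\emph{Discrete Math.} 23 (1978), 207--210.

\bibitem{Golomb}
S.~W. Golomb.
\emph{Shift Register Sequences}.
Holden-Day, 1967.

\bibitem{Gruznov}
M.~Gruznov.
Binary words avoiding the fourth Zimin pattern: the exact threshold $f(4,2)=18615$.
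arXiv:2612.15624, 2026.

\bibitem{RS}
W.~Rytter and A.~M. Shur.
On searching Zimin patterns.
arXiv:1409.8235, 2014. Journal version in \emph{Theoret. Comput. Sci.} 571 (2015), 50--57.

\bibitem{Zimin}
A.~I. Zimin.
Blocking sets of terms.
\emph{Math. USSR Sbornik} 47 (1984), 353--364.

\end{thebibliography}

\end{document}
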